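\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{open}{Open Problem}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\LFD}{\mathsf{LFD}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\QD}{\mathsf{D}}
\newcommand{\QE}{\mathsf{E}}
\newcommand{\QA}{\mathsf{A}}
\newcommand{\frM}{\mathfrak{M}}

\title{Undecidability of Local Dependence Logics:\\ A Short Proof with Three Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic of functional dependence $\LFD$ of Baltag and van Benthem is decidable, but loses this property when equality or inclusion atoms are added. Indeed, Gr\"adel and P\"utzst\"uck have shown that the four-variable fragments of the local logics $\LL[D,=]$ and $\LL[D,\in]$ are conservative reduction classes. Their proof moves values through an auxiliary variable by means of six copy rules.

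We give a shorter proof that needs neither the auxiliary variable nor derivations with copy rules. It therefore yields the theorem already for three variables. This number is optimal, since the two-variable fragments are decidable.
\end{abstract}

\section{Introduction}

In the dependence logic of V\"a\"an\"anen \cite{Vaananen07}, a dependence between variables is a property of a set of assignments, called a team. Baltag and van Benthem \cite{BaltagBen21} have developed a local alternative, the logic $\LFD$, where the team stays fixed and each formula is true or false at an individual assignment. They proved that $\LFD$ is decidable. It has since been shown that $\LFD$ has the finite model property \cite{Koudijs21} and that its satisfiability problem reduces to that of the guarded fragment \cite{BenthemCatKou22}.

The situation changes once the values of different variables can be compared. Gr\"adel and P\"utzst\"uck \cite[Section 3.3]{GraedelPue21} proved that local dependence, combined with either equality or local inclusion, gives a conservative reduction class with four variables. In particular, the extension $\LFD^=$ of $\LFD$ by equality is undecidable. Earlier results in the same spirit concern functional and inclusion dependencies in databases \cite{ChandraVar85,Mitchell83} and the guarded fragment with functionality statements \cite{Graedel99}; we shall not use them.

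The argument in \cite{GraedelPue21}, which is the only proof of the theorem that we know of, starts from a first-order sentence $\forall x\exists y\forall z\,\phi$. A global dependence of $y$ on $x$ provides a Skolem function $f$, and the team is forced to contain, as values of $(x,z)$, all pairs from some orbit of $f$. We take over this plan. Most of the work in \cite{GraedelPue21} goes into producing these pairs: a fourth variable serves as storage, six rules copy values between variables, and the pairs are reached by three derivations with these rules.

In this paper we avoid that work by two observations.
\begin{itemize}
\item With inclusion atoms, one can say outright that the set of pairs is \emph{symmetric}. It is then enough to apply $f$ in the first coordinate, and this is again a single atom.
\item With equality, it is the \emph{global} dependence that obstructs copying $y$ to $x$. We require dependence only \emph{locally}, at assignments with $x=z$. Then $f$ can be applied to $x$ and to $z$ in the same way, and its value can be copied back in one step.
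\end{itemize}
In both cases the closure properties that we need can be read off from the formula. The whole proof is contained in Sections~\ref{sec:kahr}--\ref{sec:eq}. As in \cite{GraedelPue21}, its only external ingredient is the classical theorem on the Kahr class. In Section~\ref{sec:two} we add that three variables cannot be improved to two.

\section{Local logics with dependence, inclusion and equality}

We follow the terminology of \cite{GraedelPue21}. Let $\tau$ be a relational vocabulary and $\mathcal V$ a finite set of variables.

\begin{definition}
A \emph{dependence model} is a pair $(\frM,T)$, where $\frM$ is a $\tau$-structure with universe $M$, and the \emph{team} $T$ is a nonempty set of assignments $s\colon\mathcal V\to M$. It is \emph{finite} if $M$ is finite. For a tuple $\bar u$ of variables, let $T(\bar u):=\{s(\bar u)\mid s\in T\}$.
\end{definition}

\begin{definition}
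For $\Omega\subseteq\{D,\in,=\}$, the formulae of $\LL[\Omega]$ are built from $\tau$-literals and from those of the atoms $D_Xu$, $\bar u\in\bar w$ and $u=w$ that $\Omega$ names, using $\land$, $\lor$ and the quantifiers $\QE_X$ and $\QD_X$. Here $X\subseteq\mathcal V$, and $\bar u,\bar w$ are tuples of variables of equal length. Formulae are evaluated at assignments $s\in T$. Literals, equalities and connectives have their classical meaning. Writing $t=_Xs$ if $t$ and $s$ agree on $X$, we put
\begin{alignat*}{2}
&(\frM,T)\models_s D_Xu &\quad:\Longleftrightarrow\quad& t(u)=s(u)\text{ for all $t\in T$ with $t=_Xs$},\\
&(\frM,T)\models_s \bar u\in\bar w &\quad:\Longleftrightarrow\quad& s(\bar u)\in T(\bar w),\\
&(\frM,T)\models_s \QE_X\theta &\quad:\Longleftrightarrow\quad& (\frM,T)\models_t\theta\text{ for some $t\in T$ with $t=_Xs$},\\
&(\frM,T)\models_s \QD_X\theta &\quad:\Longleftrightarrow\quad& (\frM,T)\models_t\theta\text{ for all $t\in T$ with $t=_Xs$}.
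\end{alignat*}
The logic $\LFD^=$ is obtained from $\LL[D,=]$ by allowing negation of arbitrary formulae.
\end{definition}

We abbreviate $\QD_\varnothing\theta$ by $\QA\theta$. This formula says that $\theta$ holds throughout the team, so we may write $(\frM,T)\models\QA\theta$ without naming an assignment. Unless stated otherwise, $\mathcal V=\{x,y,z\}$, and we identify $s$ with the triple $(s(x),s(y),s(z))$.

Enlarging $\mathcal V$ affects neither the satisfiability nor the finite satisfiability of a formula. Indeed, its truth depends only on the restrictions of $T$ and $s$ to the variables that occur in it, and any team can be extended to further variables by giving them a constant value.

\section{Undecidability}

\subsection{Reductions from the Kahr class}\label{sec:kahr}

A \emph{conservative reduction} is a computable map $\psi\mapsto\psi'$ on formulae such that $\psi$ is satisfiable if, and only if, $\psi'$ is, and $\psi$ has a finite model if, and only if, $\psi'$ has one. A class of formulae is a \emph{conservative reduction class} if $\FO$ has a conservative reduction into it. We use the following classical result, see \cite[Section 3.1]{BoergerGraGur97}.

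\begin{quote}
The \emph{Kahr class} is a conservative reduction class. Its members are the sentences $\forall x\exists y\forall z\,\phi(x,y,z)$ where $\phi$ contains neither quantifiers nor equality, and the vocabulary consists of one binary and any number of monadic relation symbols.
\end{quote}

\begin{theorem}\label{thm:main}
The three-variable fragments of $\LL[D,\in]$ and $\LL[D,=]$ are conservative reduction classes, and hence so are the four-variable fragments. Consequently, satisfiability, finite satisfiability and validity are undecidable for $\LFD^=$.
\end{theorem}

The last assertion follows from the first by the theorems of Church, Turing and Trakhtenbrot, because $\LFD^=$ contains $\LL[D,=]$ and is closed under negation. Since conservative reductions compose, it remains to reduce the Kahr class to the two fragments. This is done in Propositions~\ref{prop:incl} and~\ref{prop:eq}.

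Fix a sentence $\psi=\forall x\exists y\forall z\,\phi(x,y,z)$ of the Kahr class, with $\phi$ in negation normal form, so that $\phi$ belongs to both logics. A structure $\frM$ satisfies $\psi$ exactly if it has a \emph{Skolem function}, that is, a map $g\colon M\to M$ with $\frM\models\phi(a,ga,b)$ for all $a,b\in M$. To extract a model of $\psi$ from a team, we pass to an orbit, as in \cite{GraedelPue21}.

\begin{lemma}\label{lem:orbit}
Let $\frM$ be a structure, $f$ a partial function on $M$, and $P\subseteq M^2$ a relation that contains some pair $(c,c)$. Suppose that for all $(a,b)\in P$ the values $fa$ and $fb$ are defined, and
\[
\frM\models\phi(a,fa,b),\qquad (fa,b)\in P,\qquad (a,fb)\in P.
\]
Then some substructure of $\frM$ satisfies $\psi$.
\end{lemma}

\begin{proof}
Starting from $(c,c)$ and applying $f$ to one coordinate at a time, we obtain $(f^ic,f^jc)\in P$ for all $i,j\in\mathbb N$. As $\phi$ is quantifier-free, $f$ is thus a Skolem function on the substructure with universe $\{f^ic\mid i\in\mathbb N\}$.
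\end{proof}

\subsection{Dependence and inclusion: a symmetric relation}\label{sec:incl}

\begin{proposition}\label{prop:incl}
The sentence $\psi$ has a (finite) model if, and only if, the formula
\[
\psi^{\in}:=\QA\bigl(\phi(x,y,z)\ \land\ D_xy\ \land\ xx\in xz\ \land\ yz\in xz\ \land\ zx\in xz\bigr)
\]
has a (finite) dependence model.
\end{proposition}

\begin{proof}
Let $\frM\models\psi$ with Skolem function $g$, and put $T:=\{(a,ga,b)\mid a,b\in M\}$. Then $\phi$ and $D_xy$ hold throughout $T$. So do the inclusion atoms, since $T(x,z)=M^2$.

Conversely, let $(\frM,T)\models\psi^\in$ and $P:=T(x,z)$. By the first two conjuncts, $T(x,y)$ is the graph of a partial function $f$ with $\frM\models\phi(a,fa,b)$ for all $(a,b)\in P$. The inclusion atoms say that with $(a,b)$, the nonempty relation $P$ also contains $(a,a)$, $(fa,b)$ and $(b,a)$. Being symmetric and closed under $f$ in the first coordinate, $P$ is closed under $f$ in the second as well. Lemma~\ref{lem:orbit} gives a model of $\psi$, which is finite if $\frM$ is.
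\end{proof}

\subsection{Dependence and equality: a function on the diagonal}\label{sec:eq}

One might try to replace the atom $yz\in xz$ by $\QE_{yz}(x=y)$. The following example shows why this fails, and what has to be changed.

\begin{example}
Suppose that $T(x,y)$ is the graph of a function $f$. At the assignment $(a,fa,b)$, the formula $\QE_{yz}(x=y)$ says that $(fa,fa,b)\in T$. This makes $fa$ a fixed point of $f$, which we do not want. If instead $f$ is read off only from the assignments with $x=z$, then $(fa,fa,b)$ imposes no condition on $f$ unless $fa=b$. In that case the pair $(fa,b)$ lies on the diagonal, which will be present anyway.
\end{example}

Accordingly, we associate with an arbitrary dependence model $(\frM,T)$ the partial function $f$ given by
\[
fa=c\quad:\Longleftrightarrow\quad c\text{ is the only element with }(a,c,a)\in T.
\]
For $(u,w)=(x,z)$ and $(u,w)=(z,x)$, let
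\begin{align*}
F(u)&:=\QE_{uy}(x=z\land D_{xz}y),\\
\sigma(u,w)&:=\QE_{xz}\Bigl(F(u)\ \land\ \phi(u,y,w)\ \land\ \bigl(y=w\lor\QE_{yw}(u=y)\bigr)\Bigr).
\end{align*}
The only possible witness for $F(u)$ at $s$ is $(s(u),s(y),s(u))$. Hence $F(u)$ holds at $s$ if, and only if, $f(s(u))$ is defined and equals $s(y)$. It follows that $\sigma(x,z)$ holds at an assignment $s$ with $s(x,z)=(a,b)$ if, and only if, $fa$ is defined and
\begin{equation}\label{eq:sigma}
(a,fa,b)\in T,\qquad \frM\models\phi(a,fa,b),\qquad\text{and}\qquad \bigl(fa=b\ \text{ or }\ (fa,fa,b)\in T\bigr).
\end{equation}
The formula $\sigma(z,x)$ says the same with the roles of $x$ and $z$ exchanged.

\begin{proposition}\label{prop:eq}
The sentence $\psi$ has a (finite) model if, and only if, the formula
\[
\psi^{=}:=\QA\bigl(\sigma(x,z)\land\sigma(z,x)\bigr)
\]
has a (finite) dependence model.
\end{proposition}

\begin{proof}
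Let $\frM\models\psi$ with Skolem function $g$, and put
\[
T:=\{(a,c,b)\in M^3\mid a\neq b\text{ or }c=ga\}.
\]
The function associated with $T$ is $f=g$. The team contains every triple $(a,ga,b)$, and it contains $(ga,ga,b)$ whenever $ga\neq b$. So \eqref{eq:sigma} holds for all $a,b$, and $\sigma(x,z)$ is true throughout $T$. Since $T$ is invariant under exchanging $x$ and $z$, so is $\sigma(z,x)$.

Conversely, let $(\frM,T)\models\psi^=$, with associated function $f$, and put $P:=T(x,z)\neq\varnothing$. Let $(a,b)\in P$. Then $fa$ and $fb$ are defined, so $(a,a)$ and $(b,b)$ belong to $P$. By \eqref{eq:sigma} we have $\frM\models\phi(a,fa,b)$, and the pair $(fa,b)$ either equals $(b,b)$ or comes from $(fa,fa,b)\in T$. In both cases $(fa,b)\in P$. In the same way, $\sigma(z,x)$ yields $(a,fb)\in P$. Lemma~\ref{lem:orbit} gives a model of $\psi$, which is finite if $\frM$ is.
\end{proof}

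This completes the proof of Theorem~\ref{thm:main}. Like the reductions in \cite{GraedelPue21}, ours add no relation symbols, and they use dependence, inclusion and equality only positively.

\begin{remark}
The formulae of \cite{GraedelPue21} contain one dependence atom and six inclusions or equalities. In $\psi^\in$ there are one dependence atom and three inclusions. In $\psi^=$ there are six equalities, and the one dependence atom occurs twice. If a single occurrence is wanted, and a fourth variable $v$ is allowed, then Lemma~\ref{lem:orbit} shows that four of the six copy rules of \cite{GraedelPue21} are enough:
\[
\QA\bigl(\phi\land D_xy\land\QE_{zv}(x=v)\land\QE_{zv}(x=z)\land\QE_{yz}(v=y)\land\QE_{yv}(z=y)\bigr).
\]
List values in the order $x,y,z,v$. For a Skolem function $g$, the team of all tuples $(a,ga,b,c)$ satisfies this formula. Conversely, given a dependence model of it, let $f$ have the graph $T(x,y)$, and take $P:=T(v,z)$ in place of $T(x,z)$. For $(a,b)\in P$, the first two rules put $(a,fa,b,a)$ and $(b,fb,b,a)$ into $T$, so that $\frM\models\phi(a,fa,b)$. At these two assignments, the last two rules give $(fa,b)\in P$ and $(a,fb)\in P$, respectively. Applied one after the other, they also give a pair $(c,c)\in P$.
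\end{remark}

\section{Classification by the number of variables}\label{sec:two}

We finally show that Theorem~\ref{thm:main} is optimal. Let $\mathsf C^2$ be relational first-order logic with equality, two variables and counting quantifiers. Its satisfiability problem is decidable \cite{GraedelOttRos97}. A reduction to $\mathsf C^2$ has been used in \cite{KontinenKuuLohVir11} for the two-variable fragment of V\"a\"an\"anen's logic, and the same idea applies here.

\begin{proposition}
Satisfiability is decidable for the two-variable fragment of $\LL[D,\in,=]$, even if arbitrary negations are allowed.
\end{proposition}

\begin{proof}
Let $\mathcal V=\{x,y\}$ and regard the team as a binary relation $T$. We translate each formula $\theta$ into a formula $\theta^\circ\in\mathsf C^2$ that has the same truth value at every assignment in $T$. Then $\theta$ is satisfiable if, and only if, $\exists x\exists y(Txy\land\theta^\circ)$ is.

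Relational atoms, equalities and connectives are kept. Quantifiers are relativised as in the standard translation of \cite{BaltagBen21}: we put $(\QE_X\theta)^\circ:=\exists\bar u(Txy\land\theta^\circ)$, where $\bar u$ lists $\mathcal V\setminus X$, and treat $\QD_X$ dually. An atom $D_Xu$ with $u\in X$ is always true. Up to symmetry, the remaining dependence atoms are covered by
\[
(D_xy)^\circ:=\exists^{\le1}y\,Txy\qquad\text{and}\qquad (D_\varnothing y)^\circ:=\exists^{\le1}y\,\exists x\,Txy.
\]
If the same variable occupies two positions $i<j$ on the right side of $\bar u\in\bar w$, we delete position $j$ on both sides and add the conjunct $u_i=u_j$. Up to symmetry, this leaves the atoms $u_1u_2\in xy$ and $u\in x$. They become $Tu_1u_2$ and $\exists u'\,Tuu'$, where $u'$ is the variable other than $u$.
\end{proof}

Thus, for each of $\LL[D,\in]$, $\LL[D,=]$ and $\LFD^=$, the $k$-variable fragment is decidable for satisfiability exactly if $k\le2$. One difference between our two reductions remains: $\psi^\in$ uses dependence only globally, whereas $\psi^=$ relies on its local nature. We do not know whether this can be avoided.

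\begin{open}
Is the three-variable fragment of $\LL[D,=]$ still undecidable if dependence atoms may occur only in top-level conjuncts of the form $\QA D_Xu$?
\end{open}

\end{document}
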